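\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\Prep}{\mathrm{Prep}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}

\begin{document}

\title[Simultaneously preperiodic points without equidistribution]{Simultaneously preperiodic points in characteristic $p$ without equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha,\beta$ lie in a field $L$ of characteristic $p$, and let $f=c_1x^{d_1}+c_2x^{d_2}\in\overline{\mathbb{F}}_p[x]$ be a binomial with $1\le d_1<d_2$, $d_i=p^{\ell_i}s_i$, $p\nmid s_i$ and $p^{\ell_2}(s_2-1)<p^{\ell_1}(s_1-1)$. Lee and Nam proved that $\alpha$ and $\beta$ are both preperiodic under $f+\lambda$ for infinitely many $\lambda\in\overline{L}$ exactly when $\alpha,\beta\in\overline{\mathbb{F}}_p$ or $f(\alpha)=f(\beta)$. Both of their proofs rest on an equidistribution theorem. We give a short proof whose only arithmetic input is the product formula. At each pole of $f(\beta)-f(\alpha)$ we write down a monic polynomial which is small at all such parameters, and we use it to estimate a Vandermonde determinant. The same argument shows that the number of parameters, when finite, is less than $d_2^{12}$, and it recovers the criterion of Lee and Nam for general polynomials.
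\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

\subsection{Unlikely intersections in dynamics}

In a one-parameter family of polynomials, two marked points should be preperiodic at the same parameter only finitely often, unless the points are related. Baker and DeMarco \cite{BD11} confirmed this for the family $z^d+c$ over $\mathbb{C}$, where the relation between the points $\al$ and $\be$ is $\al^d=\be^d$. Their method, based on the equidistribution of points of small height, also underlies the results in positive characteristic recalled below. In this paper we show that, for these results, it can be replaced by a direct estimate.

\subsection{Previous results}

Fix a field $L$ of characteristic $p>0$, an algebraic closure $\ol{L}$ and points $\al,\be\in L$. Put $k:=\ol{\mathbb{F}}_p\subseteq\ol{L}$. For $f\in k[x]$ of degree $d\ge2$, write $f_\la:=f+\la$ and
$$
\Prep(f;\al,\be):=\{\la\in\ol{L} : \al \text{ and } \be \text{ have finite orbits under } f_\la\}.
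$$
Ghioca \cite{Ghi24} decided when this set is infinite for $f=x^d$. Ghioca and Hsia \cite{GH26} did so for a larger class, which contains every $f$ with $d\ge 3$ and $p\nmid d$. Lee and Nam treated most of the remaining binomials in \cite{LN25}, and later obtained the following general criterion. Let $G_f$ be the set of $c\in k$ for which $f(x+c)-f(x)$ is constant, and let $E_f$ be the set of $c\in G_f$ whose orbit under $f-f(0)$ stays in $G_f$.

\begin{thm}\label{thm_general}
(\cite[Theorem 1.1]{LN26}) Suppose that $f-f(0)$ is not additive. The set $\Prep(f;\al,\be)$ is infinite exactly when $\al,\be\in k$ or $f(\be)-f(\al)\in E_f$.
\end{thm}

All four papers start from the same fact: if $\Prep(f;\al,\be)$ is infinite, then $\al$ and $\be$ have equal local canonical heights at every place and for every parameter \cite[Theorem 2.13]{GH26}. This comes from potential theory and equidistribution on the Berkovich line; see \cite[Theorem 7.52]{BR10} and \cite[Sections 2--4]{Ghi24}. From there, \cite{LN25} lists the possible valuations of several auxiliary sequences and treats three ranges of exponents separately. The proof in \cite{LN26} bounds the leading coefficient of $f_\la^n(\be)-f_\la^n(\al)$ as a polynomial in $\la$, studies a recurrence for its degree as $n\to\infty$, and settles the surviving case by Lagrange interpolation.

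\subsection{Main results}

Our aim is an elementary proof of the main theorem of \cite{LN25}, which concerns the following polynomials.

\begin{setup}\label{setup_f}
The polynomial is $f=c_1x^{d_1}+c_2x^{d_2}$ with $c_1,c_2\in k^*$ and $1\le d_1<d_2=d$. We write $d_i=p^{\ell_i}s_i$ with $p\nmid s_i$, and put $m_i:=p^{\ell_i}(s_i-1)$.
\end{setup}

\begin{thm}\label{thm_main}
(\cite[Theorem 1.4]{LN25}) In Setup \ref{setup_f}, suppose that $m_2<m_1$. The set $\Prep(f;\al,\be)$ is infinite exactly when $\al,\be\in k$ or $f(\al)=f(\be)$.
\end{thm}

Theorem \ref{thm_main} follows in a few lines from the next statement, whose proof does not look at the exponents of $f$. The statement is known (see \cite[Theorem 3.2]{LN26}, and \cite[Section 2.2]{LN25} for additive $f$). Our contribution is the proof.

\begin{thm}\label{thm_const}
Let $f\in k[x]$ have degree $d\ge2$. If $\Prep(f;\al,\be)$ is infinite, then $\ep:=f(\be)-f(\al)$ lies in $k$.
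\end{thm}

The earlier proofs need equidistribution in order to test specially chosen parameters, such as $\al-f(\al)$. We use only the parameters in $\Prep(f;\al,\be)$ themselves. Take $N$ of them, and let $\Delta$ be their Vandermonde determinant. The iterates of $\al$ bound $\log|\Delta|$ from above by $O(N\log N)$ at the poles of $\al$, and by $0$ elsewhere. At a pole of $\ep$, an explicit auxiliary polynomial (Lemma \ref{lem_aux}) lowers this bound by a multiple of $N^2$. For large $N$ this contradicts the product formula, so $\ep$ has no poles.

Estimating $\Delta$ by means of small monic polynomials goes back to Fekete \cite{Fek23}. Transfinite diameters were applied to polynomial dynamics by Baker and Hsia \cite{BH05}, and the products of iterates in Lemma \ref{lem_det} are modelled on Benedetto \cite[Section 4]{Ben07}. From \cite{LN25} we borrow the idea of studying $f(x+\ep)-f(x)$ together with the roots of $f(x)=f(\al)$. The plan of first proving $\ep\in k$ for general $f$, by exploiting a large leading coefficient, appears in \cite{LN26}. The new step is Lemma \ref{lem_aux}. We assume no result from any of these papers.

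\subsection{A uniform bound}

Since the estimate is explicit, it also gives a bound which is independent of $p$, $\al$ and $\be$. For a uniform bound of a similar kind over $\mathbb{C}$, see \cite{DKY22}.

\begin{thm}\label{thm_unif}
In Setup \ref{setup_f}, suppose that $m_2<m_1$. If $\Prep(f;\al,\be)$ is finite, then it has fewer than $d^{12}$ elements.
\end{thm}

\subsection{Outline of the paper}

Section \ref{Sec2} fixes notation and proves two standard lemmas. Section \ref{Sec3} constructs the auxiliary polynomial and bounds $\Delta$. Section \ref{Sec4} completes the proofs of Theorems \ref{thm_const} and \ref{thm_main}. Section \ref{Sec5}, which is not needed for them, derives Theorems \ref{thm_unif} and \ref{thm_general}.

\section{Dynamics and absolute values}\label{Sec2}

Let $f\in k[x]$ be any polynomial of degree $d\ge2$, and write $\cP:=\Prep(f;\al,\be)$. For an indeterminate $T$ and $n\ge1$, put
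$$
A_n(T):=f_T^n(\al),\qquad \ep_n(T):=f_T^n(\be)-f_T^n(\al),\qquad g(x):=f(x+\ep)-f(x).
$$
Thus $\ep_1=\ep$ and $\ep_2=g(A_1)$. Since $A_1=T+f(\al)$ and $A_{n+1}=f(A_n)+T$, the polynomial $A_n$ has degree $d^{n-1}$ and leading coefficient in $k^*$. The facts in this section are known (compare \cite[Propositions 2.3 and 4.2, Lemma 2.6]{GH26}), and we include their proofs.

\subsection{Preperiodic parameters}

The first lemma serves only for the ``if'' directions.

\begin{lem}\label{lem_inf}
The point $\al$ is periodic under $f_\la$ for infinitely many $\la\in\ol{L}$.
\end{lem}

\begin{proof}
The only parameter which fixes $\al$ is $\la_0:=\al-f(\al)$. With $\mu:=f'(\al)$, the chain rule gives $A_q'(\la_0)=1+\mu+\cdots+\mu^{q-1}$, which vanishes for at most one prime $q$. For every other prime $q$, the polynomial $A_q-\al$ has degree at least $2$ and has $\la_0$ as a simple root. So it has another root, at which $\al$ has exact period $q$.
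\end{proof}

Suppose that $\la\in\cP$. Then $\la$ is a root of $A_m-A_n$ for some $m>n$, so it is algebraic over $k(\al)$. Likewise $\be$ is a root of some $f_\la^m(x)-f_\la^n(x)$ with $m>n$, so it is algebraic over $k(\la)$. Hence $\be$ and all elements of $\cP$ lie in the algebraic closure $F$ of $k(\al)$ in $\ol{L}$. In particular, $\al\in k$ forces $\be\in k$. Until the end of Section \ref{Sec3} we assume the following.

\begin{setup}\label{setup_P}
The set $\cP$ is nonempty, and $\al,\be$ are not both in $k$. Consequently $\al\notin k$, $\be\in F$ and $\cP\subseteq F$.
\end{setup}

\subsection{Absolute values}

Let $K\subseteq F$ be a finite extension of $k(\al)$. Each place $v$ of $K/k$ gives an absolute value $|u|_v:=\exp(-\mathrm{ord}_v u)$, which we extend to $F$ in any way. Write $|u|_v^+:=\max(1,|u|_v)$. An element $u\in K\setminus k$ has $[K:k(u)]$ zeros and equally many poles, counted with multiplicity \cite[Theorem 1.4.11]{Sti09}. Therefore
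\begin{equation}\label{eq_prod}
\sum_v\log|u|_v=0\quad(u\in K^*),\qquad \sum_v\log|u|_v^+=[K:k(u)]\quad(u\in K\setminus k).
\end{equation}

Fix one such absolute value until the end of Section \ref{Sec3}, drop the index $v$, and put $C:=|\al|^+$. It is ultrametric and trivial on $k$, so every nonzero $h\in k[x]$ satisfies
\begin{equation}\label{eq_deg}
|h(u)|\le(|u|^+)^{\deg h},\quad\text{with equality if } |u|>1.
\end{equation}
Let $\Pi_\la$ be the set of preperiodic points of $f_\la$ in $F$.

\begin{lem}\label{lem_orbit}
If $\la\in\cP$, then $|u|^+=C$ for every $u\in\Pi_\la$. In particular, $|A_n(\la)|\le C$ and $|\ep_n(\la)|\le C$ for all $n\ge1$.
\end{lem}

\begin{proof}
Let $R:=(|\la|^+)^{1/d}$. If $|u|>R$, then $|f_\la(u)|=|u|^d>|u|$, and by iteration the orbit of $u$ is infinite. If $|u|^+<R$, then $|f_\la(u)|=|\la|=R^d>R$, and the orbit is again infinite. So $|u|^+=R$ on $\Pi_\la$, and $u=\al$ gives $R=C$.
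\end{proof}

\section{Bounds on the valuations}\label{Sec3}

\subsection{An auxiliary polynomial}

\begin{lem}\label{lem_aux}
If $|\ep|>1$, then there is a monic $Q\in F[T]$ with $1\le\deg Q\le d^3$ such that
$$
|Q(\la)|\le|\ep|^{-1/2}\quad\text{for every }\la\in\cP.
$$
\end{lem}

\begin{proof}
Write
$$
f(x+y)-f(x)=\sum_{j=0}^{d-1}g_j(y)x^j,\qquad g_j\in k[y],
$$
so that $g(x)=\sum_j g_j(\ep)x^j$. Every $g_j$ vanishes at $0$, we have $\deg g_0=d$, and $\deg g_j<d$ for $j\ge1$. By \eqref{eq_deg}, $|g(0)|=|\ep|^d$, and the leading coefficient $a$ of $g$ satisfies $|a|\ge|\ep|$.

Let $\la\in\cP$ be arbitrary. By Lemma \ref{lem_orbit}, $C\ge|\ep|>1$ and all points of $\Pi_\la$ have absolute value $C$. Neither the two cases below nor the polynomials $Q$ depend on $\la$.

\smallskip
\emph{Case 1: $g$ has a root $\xi$ with $|\xi|<C$.} Then $|A_1(\la)-\xi|=C$, while $|g(A_1(\la))|=|\ep_2(\la)|\le C$. So the monic polynomial
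$$
Q:=\frac{g(A_1)}{a\,(A_1-\xi)},
$$
whose degree is less than $d$, satisfies $|Q(\la)|\le|\ep|^{-1}$. In particular $Q\ne1$, so $\deg Q\ge1$.

\smallskip
\emph{Case 2: every root $\xi$ of $g$ has $|\xi|\ge C$.} We first show that
\begin{equation}\label{eq_diam}
|u-w|\le|\ep|\quad\text{for all } u,w\in\Pi_\la.
\end{equation}
Expanding $g(x)=g(0)\prod_\xi(1-x/\xi)$ gives $|g_j(\ep)|C^j\le|\ep|^d$. If $|u|\le C$ and $|y|>|\ep|$, then for $j\ge1$ we get from \eqref{eq_deg} that
$$
|g_j(y)u^j|\le|y/\ep|^{d-1}\,|g_j(\ep)|\,C^j\le|y|^{d-1}|\ep|<|y|^d=|g_0(y)|.
$$
Hence $|f_\la(u+y)-f_\la(u)|=|y|^d$. So if two points of $\Pi_\la$ were at a distance $\delta>|\ep|$, their $n$-th iterates would be at distance $\delta^{d^n}$ for every $n$. This is impossible for finite orbits, and \eqref{eq_diam} follows.

Let $z_1,\dots,z_d$ be the roots of $f(x)-f(\al)$, with multiplicity. They lie in $\Pi_\la$, because $f_\la(z_i)=f_\la(\al)$. For $u\in\Pi_\la$, \eqref{eq_diam} gives
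$$
\prod_{i=1}^d|u-z_i|=|f_\la(u)-f_\la(\al)|\le|\ep|.
$$
Thus $u$ is within $|\ep|$ of every $z_i$, and within $|\ep|^{1/d}\le|\ep|^{1/2}$ of some $z_i$. It follows that the $d^2$ elements
$$
g(A_1(\la))-z_i+z_j=\bigl(f_\la^2(\be)-z_i\bigr)-\bigl(f_\la^2(\al)-z_j\bigr)
$$
all have absolute value at most $|\ep|$, and one of them has absolute value at most $|\ep|^{1/2}$. Therefore
$$
Q:=\prod_{1\le i,j\le d}\frac{g(A_1)-z_i+z_j}{a}
$$
satisfies $|Q(\la)|\le|\ep|^{-1/2}$. Finally, $g$ is not constant, since $|g(A_1(\la))|\le|\ep|<|g(0)|$. So $Q$ is monic of degree $d^2\deg g$, which lies between $1$ and $d^3$.
\end{proof}

\subsection{The Vandermonde determinant}

\begin{lem}\label{lem_det}
Let $n\ge1$, $N:=d^n$ and $\la_1,\dots,\la_N\in\cP$. Then $\Delta:=\prod_{i<j}(\la_j-\la_i)$ satisfies
$$
|\Delta|\le C^{d^3nN}\,(|\ep|^+)^{-N(N-1)/(4d^3)}.
$$
\end{lem}

\begin{proof}
For $0\le j<N$, let $P_j\in F[T]$ be any polynomial of degree $j$ with leading coefficient in $k^*$. Column operations give $|\Delta|=|\det(P_j(\la_i))|$. By the ultrametric inequality, it suffices to choose the $P_j$ so that
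$$
|P_j(\la)|\le C^{d^3n}\,(|\ep|^+)^{-j/(2d^3)}\quad\text{for every }\la\in\cP.
$$

If $|\ep|\le1$, write $j=\sum_{i=1}^n b_id^{i-1}$ with $0\le b_i<d$, and take $P_j:=\prod_{i=1}^nA_i^{b_i}$. Then $|P_j(\la)|\le C^{dn}$ by Lemma \ref{lem_orbit}.

If $|\ep|>1$, let $Q$ be given by Lemma \ref{lem_aux} and let $D\le d^3$ be its degree. Write $j=tD+r$ with $0\le r<D$, and take $P_j:=A_1^rQ^t$. Since $|\ep|\le C$ and $t+1>j/d^3$, we have
\[
|P_j(\la)|\le C^r|\ep|^{-t/2}\le C^{r+1}|\ep|^{-(t+1)/2}\le C^{d^3}|\ep|^{-j/(2d^3)}. \qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{Sec4}

\begin{proof}[Proof of Theorem \ref{thm_const}]
Suppose that $\ep\notin k$ and that $\cP$ contains $N=d^n$ distinct elements $\la_1,\dots,\la_N$, where $n\ge1$. Then Setup \ref{setup_P} holds and $\Delta\ne0$. Apply Lemma \ref{lem_det} at every place of $K:=k(\al,\be,\la_1,\dots,\la_N)$, take logarithms and add. By \eqref{eq_prod},
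$$
0\le d^3nN\,[K:k(\al)]-\frac{N(N-1)}{4d^3}\,[K:k(\ep)].
$$
Dividing by $N\,[K:k(\al,\be)]$ and rearranging, we obtain
\begin{equation}\label{eq_count}
d^n-1\le4d^6n\,\frac{[k(\al,\be):k(\al)]}{[k(\al,\be):k(\ep)]}.
\end{equation}
This fails for large $n$, so $\cP$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that $\cP$ is infinite, that $\al,\be$ are not both in $k$, and that $\ep\ne0$. By Theorem \ref{thm_const}, $\ep\in k$, so $g\in k[x]$. The polynomial
$$
(x+\ep)^{d_i}-x^{d_i}=\bigl(x^{p^{\ell_i}}+\ep^{p^{\ell_i}}\bigr)^{s_i}-x^{d_i}
$$
has leading term $s_i\ep^{p^{\ell_i}}x^{m_i}$. Since $m_1>m_2\ge0$, it follows that $\deg g=m_1\ge1$.

Fix $\la\in\cP$ and an absolute value with $C=|\al|>1$. By Lemma \ref{lem_orbit} and \eqref{eq_deg},
$$
C\ge|\ep_2(\la)|=|g(A_1(\la))|=C^{m_1}.
$$
So $m_1=1$ and $|\ep_2(\la)|=C$. Then $m_2=0$, which means that $d$ is a power of $p$. Hence
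\begin{equation}\label{eq_ep3}
\ep_3(\la)=c_2\,\ep_2(\la)^d+c_1\bigl(f_\la^2(\be)^{d_1}-f_\la^2(\al)^{d_1}\bigr).
\end{equation}
The first term has absolute value $C^d$, and the second at most $C^{d_1}$. Thus $|\ep_3(\la)|=C^d>C$, contrary to Lemma \ref{lem_orbit}. This proves the ``only if'' direction.

Conversely, if $\al,\be\in k$, then $k\subseteq\cP$, because for $\la\in k$ both orbits stay in a finite field. If $f(\al)=f(\be)$, then $f_\la(\al)=f_\la(\be)$ for all $\la$, and $\cP$ is infinite by Lemma \ref{lem_inf}.
\end{proof}

\section{Further consequences}\label{Sec5}

\subsection{The uniform bound}

It remains only to bound the ratio of degrees in \eqref{eq_count}. We do so by making the last proof quantitative.

\begin{proof}[Proof of Theorem \ref{thm_unif}]
Let $\cP$ be finite and nonempty, and fix $\la\in\cP$. By Theorem \ref{thm_main}, Setup \ref{setup_P} holds and $\ep\ne0$. We claim that
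$$
\bigl|\log|\ep|\bigr|\ge\frac{\log C}{2d}
$$
for every absolute value with $C>1$. If not, all coefficients of $g$ have absolute value less than $C^{1/2}$, and the leading one, $c_1s_1\ep^{p^{\ell_1}}$, has absolute value greater than $C^{-1/2}$. The leading term of $g(A_1(\la))$ then dominates, so
$$
C\ge|\ep_2(\la)|=|\ep|^{p^{\ell_1}}C^{m_1}>C^{m_1-1/2}.
$$
This forces $m_1=1$, hence $\ell_1=0$ and $m_2=0$. Now $|\ep_2(\la)|^d=|\ep|^dC^d>C^{d-1/2}>C^{d_1}$, and \eqref{eq_ep3} gives $|\ep_3(\la)|>C$. This contradiction proves the claim.

In particular $\ep\notin k$. Adding over the places of $k(\al,\be)$ and using \eqref{eq_prod}, we get
$$
[k(\al,\be):k(\al)]\le4d\,[k(\al,\be):k(\ep)].
$$
If $\cP$ had at least $d^{12}$ elements, then \eqref{eq_count} with $n=12$ would give $d^{12}-1\le192d^7$. This is false, because $d>d_1\ge s_1\ge2$ and so $d^5\ge243$.
\end{proof}

\subsection{General polynomials}

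\begin{proof}[Proof of Theorem \ref{thm_general}]
The case $\al,\be\in k$ is settled as in Section \ref{Sec4}, so we exclude it. Put $e_1:=\ep$ and $e_{n+1}:=f(e_n)-f(0)$. If $e_1,\dots,e_{n-1}\in G_f$, then $\ep_n(T)$ is the constant $e_n$, by induction on $n$. So if $\ep\in E_f$, all the $\ep_n$ lie in one finite field. Then $\be$ is preperiodic whenever $\al$ is, and $\cP$ is infinite by Lemma \ref{lem_inf}.

Now suppose that $\cP$ is infinite and $\ep\notin E_f$. By Theorem \ref{thm_const}, every $e_n$ lies in $k$. Take $n$ minimal with $e_n\notin G_f$. Then $h(x):=f(x+e_n)-f(x)\in k[x]$ is not constant, and $\ep_{n+1}=h(A_n)$. Let $\la\in\cP$. By Lemma \ref{lem_orbit} and \eqref{eq_deg}, $|\ep_{n+1}(\la)|=C$ whenever $C>1$. So
$$
r:=\ep_{n+2}(\la)/\ep_{n+1}(\la)
$$
is defined, and $|r|\le1$ when $C>1$. We also have $|r|\le1$ when $C=1$, because $r$ is a polynomial over $k$ in $f_\la^{n+1}(\al)$ and $f_\la^{n+1}(\be)$. Hence $r\in k$ by \eqref{eq_prod}.

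Fix an absolute value with $C>1$. For $u\in\Pi_\la$ we have $|u|=C$ and $|f(u)-f(\al)|\le C$, so $|u^d-\al^d|<C^d$. Thus $|u/\al-\zeta|<1$ for some $d$-th root of unity $\zeta\in k$. Passing to the residue field gives $r=(\zeta_1-\zeta_2)/(\zeta_3-\zeta_4)$ for $d$-th roots of unity $\zeta_i$, where $\zeta_3\ne\zeta_4$ because $|\ep_{n+1}(\la)|=C$. So a single value of $r$ occurs for infinitely many $\la\in\cP$. For this value,
$$
f\bigl(A_{n+1}+h(A_n)\bigr)-f(A_{n+1})=r\,h(A_n)\quad\text{in } k[\al,T].
$$
The relations $T=A_{n+1}-f(A_n)$ and $f_T^n(\al)=A_n$ show that $k(\al,T)$ is algebraic over $k(A_{n+1},A_n)$, hence over $k(A_{n+1},h(A_n))$. So $A_{n+1}$ and $h(A_n)$ are algebraically independent over $k$. It follows that $f(x+y)-f(x)=ry$ in $k[x,y]$, which is impossible for $d\ge2$.
\end{proof}

In Setup \ref{setup_f} with $m_1=m_2>0$, the coefficient of $x^{m_1}$ in $g$ is $c_1s_1\ep^{p^{\ell_1}}+c_2s_2\ep^{p^{\ell_2}}$. It vanishes when $\ep\in G_f$, so we also recover \cite[Theorem 1.5]{LN25}.

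\begin{thebibliography}{DKY22}

\bibitem[BD11]{BD11}
M. Baker and L. DeMarco, Preperiodic points and unlikely intersections, Duke Math. J. 159 (2011), 1--29.

\bibitem[BH05]{BH05}
M. Baker and L.-C. Hsia, Canonical heights, transfinite diameters, and polynomial dynamics, J. Reine Angew. Math. 585 (2005), 61--92.

\bibitem[BR10]{BR10}
M. Baker and R. Rumely, Potential Theory and Dynamics on the Berkovich Projective Line, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem[Ben07]{Ben07}
R. L. Benedetto, Preperiodic points of polynomials over global fields, J. Reine Angew. Math. 608 (2007), 123--153.

\bibitem[DKY22]{DKY22}
L. DeMarco, H. Krieger and H. Ye, Common preperiodic points for quadratic polynomials, J. Mod. Dyn. 18 (2022); arXiv:1911.02458.

\bibitem[Fek23]{Fek23}
M. Fekete, \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten, Math. Z. 17 (1923), 228--249.

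\bibitem[Ghi24]{Ghi24}
D. Ghioca, Simultaneously preperiodic points for a family of polynomials in positive characteristic, Canad. J. Math., published online 2024; arXiv:2402.16179.

\bibitem[GH26]{GH26}
D. Ghioca and L.-C. Hsia, Simultaneously preperiodic points for families of polynomials in characteristic $p$, Acta Arith. 222 (2026), 1--26.

\bibitem[LN25]{LN25}
J. Lee and G. Nam, On simultaneously preperiodic points for one-parameter families of polynomials in characteristic $p$, arXiv:2509.15079.

\bibitem[LN26]{LN26}
J. Lee and G. Nam, Simultaneously preperiodic points and colliding orbits for families of polynomials in characteristic $p$, arXiv:2610.17650.

\bibitem[Sti09]{Sti09}
H. Stichtenoth, Algebraic Function Fields and Codes, 2nd ed., Grad. Texts in Math. 254, Springer, 2009.

\end{thebibliography}

\end{document}
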